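\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{{\bf S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\bf GAUGE EQUIVALENCE OF (2+1)-DIMENSIONAL HEISENBERG FERROMAGNETS
WITH BIAXIAL ANISOTROPY AND A MATRIX ZAKHAROV EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
The Myrzakulov-I equation and its Lax pair are extended from uniaxial to
arbitrary single-site anisotropy. The extended equation is proved to be gauge
equivalent, in both directions, to an explicit reduction of the $2\times2$
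matrix Zakharov equation. The known easy-axis and easy-plane correspondences
are the cases in which the matrices commute. In 1+1 dimensions the biaxial
Landau-Lifshitz equation becomes a reduction of the cubic equation
$iQ_t=Q_{xx}+2Q\bar QQ$, and the spin is an algebraic function of $Q$. For Lax
pairs whose spatial part depends on the spin alone, the matrix $Q$ cannot be
replaced by a scalar or by a vector of any length.
\end{abstract}
\end{titlepage}

A classical ferromagnetic chain with single-site anisotropy obeys the
Landau-Lifshitz (LL) equation
\begin{equation}\label{LL}
\bS_t=\bS\wedge(\bS_{xx}+J\bS),\qquad \bS^2=1,\qquad
J={\rm diag}(J_1,J_2,J_3).
\end{equation}
It is gauge equivalent to a cubic nonlinear Schr\"odinger equation (NLSE) when
it is isotropic (Lakshmanan 1977, Zakharov and Takhtajan 1979) or uniaxial
(Nakamura and Sasada 1982). In 2+1 dimensions the isotropic Myrzakulov-I (M-I)
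equation is related in the same way to the Zakharov equation (Zakharov 1980,
Strachan 1993, Myrzakulov et al 1998; see Li, Maruno and Zhang 2026 for a recent
treatment with matrix versions). Myrzakulov (1994) extended this relation to the
easy-axis M-I equation and recorded its easy-plane analogue.

These results leave out the {\it biaxial} case, where $J_1,J_2,J_3$ are distinct
and the spectral parameter of the $2\times2$ Lax pair lies on an elliptic curve
(Sklyanin 1979). For this case Ding and Zhu (2003) obtained a
Schr\"odinger-like equation from a connection of prescribed nonzero curvature.
It has an extra term containing the gauge matrix itself (see also Myrzakulova et
al 2022). Higher-dimensional flows of the elliptic spectral problem were
constructed in a Grassmannian setting by Takasaki (2004). We know of no earlier
gauge equivalence of a biaxial ferromagnet with a cubic NLSE or a Zakharov
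equation.

This letter gives such an equivalence for every anisotropy. Adding a constant to
$J$ does not change (\ref{LL}). After relabelling the axes we may therefore
assume
\[
J_2\le0\le J_1,J_3,\qquad J\ne0 .
\]
Let $\sigma_a$ be the Pauli matrices and put $K_a=m_a\sigma_a$, where
$4m_a^2=J_a$. Since $m_1,m_3$ are real and $m_2$ is imaginary, the $K_a$ are
{\it real} traceless matrices, and $2\tr(K_aK_b)=J_a\delta_{ab}$. Write
$K({\bf a})=\sum a_bK_b$. We introduce the system
\begin{subequations}\label{MI}
\begin{align}
\bS_t&=(\bS\wedge\bS_y+u\bS)_x+\bS\wedge{\bf V},\qquad V_a=2\tr(K_aW),
\label{MIa}\\
u_x&=-\bS\cdot(\bS_x\wedge\bS_y),\label{MIb}\\
W_x&=K(\bS_y)+[W,K(\bS)],\label{MIc}
\end{align}
\end{subequations}
for a real unit vector $\bS$, a real scalar $u$ and a matrix
$W\in sl(2,\mathbb R)$.

If $\partial_y=\partial_x$, $u=0$ and $W=K(\bS)$, then (\ref{MI}) is the LL
equation. If $J$ has a single nonzero entry $\triangle$, on the axis ${\bf n}$,
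then $W=vK({\bf n})/\triangle$ gives
\begin{equation}\label{uni}
{\bf V}=v{\bf n},\qquad v_x=\triangle(\bS_y\cdot{\bf n}),
\end{equation}
which is the anisotropic M-I equation of Myrzakulov (1994). In general
(\ref{MI}) can be put in Cauchy-Kovalevskaya form with respect to $x+y$, so its
local analytic solutions depend on arbitrary functions of two variables. The
commutator in (\ref{MIc}) is the new term, and Theorem 3 below explains why it
is there.

All fields are smooth on a product $\Omega$ of three open intervals containing
$0$, possibly $\Omega=\mathbb R^3$. No boundary conditions are imposed. A bar
means entrywise complex conjugation.

\medskip
We begin with the Lax representation. The system
\begin{equation}\label{lin}
\psi_x=L\psi,\qquad \psi_t=2\lambda\psi_y+M\psi
\end{equation}
is compatible when the curvature
$\mathcal F=L_t-2\lambda L_y-M_x+[L,M]$ vanishes. We use $4\times4$ matrices
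written as tensor products, with the first factor labelling the $2\times2$
blocks. Put ${\bf A}=\bS\wedge\bS_y+u\bS$ and
\[
S=\bS\cdot\sigma\otimes1,\qquad A={\bf A}\cdot\sigma\otimes1,\qquad
\Gamma=\sum_a\sigma_a\otimes K_a,\qquad B=\lambda+i\Gamma .
\]
In $4\times4$ formulas, $W$ and $K({\bf a})$ act in the second factor. Take
\begin{equation}\label{L1}
L_1=iSB,\qquad M_1=(iA+2W)B .
\end{equation}
The operator $L_1$ is a real form of the polynomial Lax operator of Bordag and
Yanovski (1995) for (\ref{LL}); related Lie algebraic structures appear in
Holod (1987) and Golubchik and Sokolov (2002).

The product rule for Pauli matrices and ${\bf A}\wedge\bS=\bS_y$ give
\begin{gather*}
[S,A]=-2iS_y,\qquad S\Gamma A-A\Gamma S=2iK(\bS_y),\\
S\Gamma W-W\Gamma S=[K(\bS),W]+\tfrac i2(\bS\wedge{\bf V})\cdot\sigma\otimes1 .
\end{gather*}
Hence the curvature of (\ref{L1}) is
\begin{equation}\label{curv}
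\mathcal F=\Big\{i(\bS_t-{\bf A}_x-\bS\wedge{\bf V})\cdot\sigma\otimes1
-2\big(W_x-K(\bS_y)-[W,K(\bS)]\big)\Big\}B .
\end{equation}
It vanishes for all $\lambda$ exactly when (\ref{MIa}) and (\ref{MIc}) hold.
Equation (\ref{MIb}) is the component of (\ref{MIa}) along $\bS$. Thus
(\ref{L1}) is a Lax pair for (\ref{MI}).

\medskip
Next we describe the gauge equivalent equation. For complex $2\times2$ matrices
$Q,w$, let $\Sigma=\sigma_3\otimes1$ and
\begin{equation}\label{L2}
L_2=i\lambda\Sigma+U,\qquad
U=\begin{pmatrix}0&Q\\-\bar Q&0\end{pmatrix},\qquad
M_2=-i\begin{pmatrix}w&Q_y\\ \bar Q_y&-\bar w\end{pmatrix}.
\end{equation}
The curvature of this pair vanishes exactly when
\begin{equation}\label{ZE}
iQ_t=Q_{xy}+wQ+Q\bar w,\qquad w_x=(Q\bar Q)_y .
\end{equation}
This is a matrix Zakharov equation. It does not contain $J$. The anisotropy will
enter through a reduction, for which we need some notation.

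Let $\cA$ be the real algebra spanned by $1\otimes r$ and $i\sigma_a\otimes r$
with $r$ real. Equivalently, $\cA$ consists of the block matrices
$\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$.
Both (\ref{L1}) and (\ref{L2}) have coefficients in $\cA$. For a $2\times2$
matrix put $\tilde a=\tr a-a$, and define a linear involution by
$(a\otimes b)^\sharp=\tilde a\otimes\tilde b$. It reverses products, and in
blocks
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\sharp}=
\begin{pmatrix}\tilde d&-\tilde b\\-\tilde c&\tilde a\end{pmatrix}.
\]
Note that $\Gamma^\sharp=\Gamma$. The group $G=SU(2)\otimes SL(2,\mathbb R)$
satisfies $g^\sharp=g^{-1}$, and its Lie algebra is
\[
\fg=\{X\in\cA:X^\sharp=-X\}=su(2)\otimes1\ \oplus\ 1\otimes sl(2,\mathbb R).
\]
Let $G_0$ and $\fg_0$ be the block diagonal elements of $G$ and $\fg$, and let
$\cO=\{g\Gamma g^{-1}:g\in G\}$.

We call a solution of (\ref{ZE}) {\it $J$-reduced} if there is a smooth map
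$H:\Omega\to\cO$ with
\begin{subequations}\label{red}
\begin{align}
[H,\Sigma]&=U+U^\sharp,& H_x+U^\sharp H+HU&=0,\label{reda}\\
2iH_y&=M_2+M_2^\sharp,& H_t+M_2^\sharp H+HM_2&=0.\label{redb}
\end{align}
\end{subequations}
These four equations are the coefficients of $\lambda$ and $1$ in
\begin{equation}\label{darb}
\hat B_x+L^\sharp\hat B+\hat BL=0,\qquad
\hat B_t-2\lambda\hat B_y+M^\sharp\hat B+\hat BM=0
\end{equation}
for $(L,M,\hat B)=(L_2,M_2,\lambda+iH)$. They say that $\lambda+iH$ is a Darboux
matrix from the potential $Q$ to the potential $\tilde Q$. So this is a
reduction in the spirit of Mikhailov (1981), with a field-dependent matrix.

To make it explicit, write $Q=q+N$ with $q$ scalar and $N$ traceless. The first
equation of (\ref{reda}) says that
\begin{equation}\label{H}
H=\begin{pmatrix}h&-N\\-\bar N&-h\end{pmatrix},\qquad h\in sl(2,\mathbb R).
\end{equation}
The next two equations of (\ref{red}) then read
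\begin{equation}\label{blocks}
N_x=2qh+[h,N],\qquad h_x=-(q\bar N+\bar qN),\qquad 2h_y=\tilde{\bar w}-w .
\end{equation}
The map $h\mapsto2qh+[h,N]$ on traceless matrices has determinant $8q\det Q$.
Where this is nonzero, $h$ is a rational function of $Q$ and $Q_x$, and the
reduction is a local constraint on $Q,w$. The first two equations of
(\ref{blocks}) can also be written as
\begin{equation}\label{X}
H_x=[X,H],\qquad X=\begin{pmatrix}h&q\\-\bar q&h\end{pmatrix}\in\fg .
\end{equation}
So the requirement $H\in\cO$, through which $J$ enters, only fixes constants of
integration in $x$.

A function $g:\Omega\to G$ acts on (\ref{lin}) by $\phi=g\psi$, that is,
\begin{equation}\label{gauge}
L\mapsto gLg^{-1}+g_xg^{-1},\qquad
M\mapsto gMg^{-1}+(g_t-2\lambda g_y)g^{-1}.
\end{equation}
This conjugates the curvature. If also $\hat B\mapsto g\hat Bg^{-1}$, it
conjugates the left sides of (\ref{darb}), because $g^\sharp=g^{-1}$.

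\stat{Theorem 1}{{\rm(a)} For every solution of (\ref{MI}) there is a smooth
$g:\Omega\to G$ taking $(L_1,M_1)$ to a pair (\ref{L2}). The fields $Q,w$ form a
$J$-reduced solution of (\ref{ZE}), with $H=g\Gamma g^{-1}$. The function $g$ is
unique up to a left factor $k(t)\in G_0$.

{\rm(b)} Every $J$-reduced solution $(Q,w,H)$ of (\ref{ZE}) arises in this way
from a solution of (\ref{MI}) on the same domain. For biaxial $J$, the
corresponding $g$ is unique up to a constant right factor in the finite
stabilizer of $\Gamma$.}

\pf (a) We construct $g$ in three steps. First, $\Omega$ is contractible, so
there is a smooth $g:\Omega\to G$ with $gSg^{-1}=\Sigma$. Write
$H=g\Gamma g^{-1}=\sum\sigma_a\otimes H_a$, where $H_a\in sl(2,\mathbb R)$.
Then $L_1$ becomes
\begin{equation}\label{step}
L=i\lambda\Sigma-\Sigma H+g_xg^{-1}.
\end{equation}

The block diagonal part of $\Sigma H$ is $1\otimes H_3$. So the block diagonal
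part $Y$ of $-\Sigma H+g_xg^{-1}$ lies in $\fg_0$. In the second step we solve
$k_x=-kY$ in $G_0$ and replace $g$ by $kg$. Now $L=i\lambda\Sigma+U$ with
$U\in\cA$ block off-diagonal, which is the form (\ref{L2}).

At this stage $M=\lambda M'+M''$ with $M'\in\fg$ and $M''\in\cA$. The
coefficients of $\lambda^2$ and $\lambda$ in $\mathcal F=0$ give
\[
[\Sigma,M']=0,\qquad -2U_y-M'_x+[U,M']+i[\Sigma,M'']=0 .
\]
Thus $M'\in\fg_0$, and the block diagonal part of the second equation is
$M'_x=0$. In the third step we solve $2k_y=kM'$ for $k(y,t)\in G_0$ and again
replace $g$ by $kg$. This keeps the form of $L$ and makes $M'=0$. Then
$i[\Sigma,M'']=2U_y$, so $M''$ has the form $M_2$, and (\ref{ZE}) holds.

For every $Y\in\fg$ we have
\begin{equation}\label{YB}
(YB)^\sharp B+B(YB)=-BYB+BYB=0 .
\end{equation}
Hence $(L_1,M_1,B)$ satisfies (\ref{darb}). So does its transform
$(L_2,M_2,\lambda+iH)$, and this is (\ref{red}).

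Two choices of $g$ differ by a left factor $k$ commuting with $\Sigma$, so
$k\in G_0$. Comparing the block diagonal parts of $L_2$ gives $k_x=0$. Comparing
the terms of $M_2$ linear in $\lambda$ gives $k_y=0$.

(b) The map $G\to\cO$ is a fibre bundle, so $H=g\Gamma g^{-1}$ for a smooth $g$
on $\Omega$. Transform $(L_2,M_2)$ by $g^{-1}$. We obtain a pair of zero
curvature,
\[
L=i\lambda S+L'',\qquad M=\lambda M'+M'',
\]
with coefficients in $\cA$. Here $M'\in\fg$, and $S=g^{-1}\Sigma g$ defines a
real unit vector $\bS$. Equations (\ref{darb}) now read
$L^\sharp B+BL=M^\sharp B+BM=0$.

The matrices $Z_1=L-iSB$ and $Z_2=M-M'B$ do not depend on $\lambda$. By
(\ref{YB}) each satisfies $Z^\sharp B+BZ=0$, that is, $Z^\sharp=-Z$ and
$[\Gamma,Z]=0$. So both lie in the centralizer $\fz$ of $\Gamma$ in $\fg$.
A matrix $\sum(\alpha_a\sigma_a\otimes1+\beta_a1\otimes\sigma_a)$ commutes with
$\Gamma$ if and only if
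\[
\alpha_am_b=\beta_am_c,\qquad \alpha_am_c=\beta_am_b
\]
for all cyclic permutations $(a,b,c)$ of $(1,2,3)$. These equations force
$\alpha_a=\beta_a=0$ unless $J_b=J_c$.

For biaxial $J$ we conclude that $\fz=0$ and $Z_1=Z_2=0$. The stabilizer of
$\Gamma$ is then an algebraic group of dimension zero, hence finite. This also
gives the uniqueness assertion.

If two of the $J_a$ coincide, we remove $Z_1,Z_2$ by changing $g$. Since $J$ is
not scalar, only one index $a$ contributes to $\fz$, so $\fz$ is abelian. It is
also stable under multiplication by $i\Gamma$. For $\theta:\Omega\to\fz$, the
transformation $e^\theta$ fixes $B$. Using
$\lambda\theta_y=\theta_yB-i\theta_y\Gamma$, we find that it acts by
\[
Z_1\mapsto Z_1+\theta_x,\qquad Z_2\mapsto Z_2+\theta_t+2i\theta_y\Gamma .
\]
Choose $\theta$ to make $Z_1=0$. The equation $\mathcal F=0$ then has the form
$Z_{2x}=YB$ with $Y$ polynomial in $\lambda$. Since $B$ is monic of degree one,
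$Z_{2x}=0$.

It remains to solve $\theta_t+2i\theta_y\Gamma=-Z_2$ for a second function
$\theta(y,t)$. The matrix $\Gamma$ is diagonalizable, being a combination of
commuting involutions. On the complexification of $\fz$ the system therefore
splits into scalar equations with constant coefficients. These are solvable,
because a nonzero differential operator with constant coefficients maps the
smooth functions on a convex open set onto themselves (Malgrange 1956). The real
part of a solution with respect to $\fz$ is the required $\theta$.

In all cases we now have $L=iSB$ and $M=M'B$. Write
$M'=i{\bf A}\cdot\sigma\otimes1+2W$ with ${\bf A}$ real and
$W\in sl(2,\mathbb R)$. The coefficient of $\lambda^2$ in $\mathcal F=0$ gives
${\bf A}\wedge\bS=\bS_y$. Hence ${\bf A}=\bS\wedge\bS_y+u\bS$ for a real $u$.
The pair is (\ref{L1}), and (\ref{curv}) yields (\ref{MI}).\epf

The last equation of (\ref{red}) usually follows from (\ref{ZE}) and the other
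three. Denote its left side by $\Theta$. The two operators applied to $\hat B$
in (\ref{darb}) commute when $\mathcal F=0$, so
$\Theta_x+L_2^\sharp\Theta+\Theta L_2=0$. Together with $\Theta^\sharp=\Theta$,
this gives $\Theta={\rm diag}(e,\tilde e)$ with $e_x=0$ and $eQ$ scalar. Hence
$\Theta=0$ on every line $y,t={\rm const}$ on which $Q$ takes two linearly
independent values, one of them invertible.

The gauge matrix has a simple description. Equations (\ref{step}) and (\ref{H})
give $g_xg^{-1}=U+\Sigma H=X$, with $X$ as in (\ref{X}). Therefore
\begin{equation}\label{Sx}
gS_xg^{-1}=[\Sigma,X]=2\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad
gK(\bS)g^{-1}=\tfrac12(\Sigma H+H\Sigma)=1\otimes h .
\end{equation}
These identities, and the absence of $\lambda$ from $M_2$, give respectively
\begin{equation}\label{gxy}
g^{-1}g_x=\tfrac12SS_x+K(\bS),\qquad
g^{-1}g_y=\tfrac12(SS_y+iuS)+W .
\end{equation}
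We use them to pass to 1+1 dimensions.

\stat{Corollary}{The LL equation (\ref{LL}) is gauge equivalent, in both
directions, to the equation
\begin{equation}\label{NLS}
iQ_t=Q_{xx}+2Q\bar QQ
\end{equation}
under the reduction (\ref{red}), taken with $\partial_y=\partial_x$ and
$w=Q\bar Q$.}

\pf Regard a solution of (\ref{LL}) as a function of $x+y$ and $t$, with $u=0$
and $W=K(\bS)$. The first two steps of (a) can be carried out with
$g=g(x+y,t)$. The first formula of (\ref{gxy}) uses only the form of $L$, and it
shows that $M'=0$ already. Then $w-Q\bar Q$ depends on $t$ alone.

Let $M_2^0=i\Sigma(U^2-U_x)$, which is $M_2$ with $w=Q\bar Q$. By
(\ref{blocks}), $M_2^0+(M_2^0)^\sharp=2iH_x$. Hence $M_2-M_2^0$ lies in $\fg_0$.
It depends on $t$ alone, so a factor $k(t)\in G_0$ removes it and gives
(\ref{NLS}).

Conversely, let $Q,w,H$ depend on $x+y$ and $t$. In (b), the lift $g$ and the
first $\theta$ may be chosen with the same dependence. Then $Z_2$ depends on $t$
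alone, and so may the second $\theta$. Thus $g_x=g_y$, and (\ref{gxy}) gives
$u=0$ and $W=K(\bS)$.\epf

The anisotropy can also be gauged away on the spin side. At $\lambda=0$ the
system (\ref{lin}), (\ref{L1}) contains no $y$-derivative. Let $f$ be its matrix
solution with $f(0,y,0)=1$, and put $\psi=f\chi$. Then
\[
\chi_x=i\lambda S'\chi,\qquad \chi_t=2\lambda\chi_y+\lambda A'\chi,
\]
where $S'=f^{-1}Sf$ and $A'=f^{-1}(iA+2W)f+2f^{-1}f_y$. Compatibility gives
$[S',A']=2S'_y$ and $iS'_t=A'_x$. Since $S'^2=1$, this means that
\begin{equation}
iS'_t=\big(\tfrac12[S',S'_y]+iu'\big)_x,\qquad [u',S']=0 .
\end{equation}
So every solution of (\ref{MI}) is a gauge transform $S=fS'f^{-1}$ of a solution
of the isotropic M-I equation for a $4\times4$ spin matrix.

\medskip
We now relate the field variables directly. Write $g=g_1\otimes g_2$, and let $R$
be the rotation given by $g_1\sigma_bg_1^{-1}=\sum_aR_{ab}\sigma_a$. Then
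\[
R\bS={\bf e}_3,\qquad H_a=\sum_bR_{ab}\,g_2K_bg_2^{-1},\qquad N=-(H_1-iH_2).
\]
The matrix $D_{ab}=2\tr(H_aH_b)$ equals $RJR^T$, and
\[
2\tr N\bar N=D_{11}+D_{22}=\tr J-\bS\cdot J\bS,\qquad
2\tr N^2=D_{11}-D_{22}-2iD_{12}.
\]
With (\ref{Sx}) this gives
\begin{equation}
4|q|^2=\bS_x^2,\qquad 2\tr Q\bar Q=\bS_x^2-\bS\cdot J\bS+\tr J .
\end{equation}
Thus $\tr Q\bar Q$ is the LL energy density, up to an additive constant.
Cramer's rule for the $(3,3)$ entry of $(z-D)^{-1}$ gives
\[
\sum_a\frac{S_a^2}{z-J_a}
=\frac{(z-\tr N\bar N)^2-|\tr N^2|^2}{\det(z-J)} .
\]
For biaxial $J$ we take residues and obtain
\begin{equation}\label{inv}
S_a^2=\frac{(J_a-\tr N\bar N)^2-|\tr N^2|^2}{(J_a-J_b)(J_a-J_c)},
\qquad \{a,b,c\}=\{1,2,3\}.
\end{equation}
The numbers $\tr N\bar N\pm|\tr N^2|$ are therefore the sphero-conical
coordinates of $\bS$. Up to signs, the spin is recovered from the value of $Q$
at the same point, with no linear problem to solve.

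The uniaxial correspondences of Myrzakulov (1994) are contained in Theorem 1. In
the case (\ref{uni}), all second tensor factors in the proof of (a) may be kept
in the commutative algebra generated by $K({\bf n})$. Let $q_1,p_1,w_1$ be the
eigenvalues of $Q,\bar Q,w+\bar w$ on an eigenvector of $K({\bf n})$. Then
(\ref{ZE}) gives
\[
iq_{1t}=q_{1xy}+w_1q_1,\qquad -ip_{1t}=p_{1xy}+w_1p_1,\qquad
w_{1x}=2(p_1q_1)_y .
\]
For $\triangle<0$ this is the easy-plane system. For $\triangle>0$ the
eigenvector is real, so $p_1=\bar q_1$ and we have the scalar Zakharov equation.

\medskip
We next show that a matrix field is necessary in the biaxial case. Call a linear
system
\[
\psi_x=L(\bS;\lambda)\psi,\qquad \psi_t=c(\lambda)\psi_y+M\psi
\]
a {\it spin Lax pair} for an equation if its compatibility condition holds
identically by virtue of that equation. Here $L$ and $M$ are smooth complex
$n\times n$ matrices without explicit dependence on $x,y,t$. The matrix $M$ may
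depend on $\lambda$, on all the fields and on finitely many of their
derivatives. The pairs of Sklyanin (1979) and Myrzakulov (1994) are of this
kind, as is (\ref{L1}).

The reduction $\partial_y=\partial_x$ turns such a pair into a pair $(L,M+cL)$
for (\ref{LL}). We need the following prolongation relations. They are known
(Roelofs and Martini 1993), and we include a short derivation.

\stat{Lemma}{Suppose that $L=L(\bS)$ and $L_t-M_x+[L,M]=0$ by virtue of
(\ref{LL}). Then $L=P_0+P(\bS)$, where $P(\bS)=\sum_{a=1}^3S_aP_a$, the matrices
$P_0,P_a$ are constant, and
\begin{equation}\label{WE}
[P_0,P_a]=0,\qquad [P(\bS),T(\bS)]=P(\bS\wedge J\bS).
\end{equation}
Here $T$ is the linear map with
$T({\bf a}\wedge{\bf b})=[P({\bf a}),P({\bf b})]$.}

\pf The terms with second and higher derivatives of $\bS$ give
$M=dL(\bS\wedge\bS_x)+C(\bS)$. The terms quadratic in $\bS_x$ say that the
Hessian of $L$ on the sphere is $\varphi$ times the metric, for some matrix
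function $\varphi$. Taking the divergence gives $d\varphi=2d\varphi+dL$. So
$\nabla L-\varphi\bS$ is a constant vector $(P_1,P_2,P_3)$, and $L=P_0+P(\bS)$.

The terms linear in $\bS_x$ give
$d(C+T(\bS))=[P_0,P(\bS\wedge d\bS)]$. Integration over the great circle
orthogonal to ${\bf e}_a$ yields $[P_0,P_a]=0$. Hence $C=C_0-T(\bS)$ with $C_0$
constant. The part of the remaining terms that is even in $\bS$ reads
\[
P(\bS\wedge J\bS)-[P(\bS),T(\bS)]+[P_0,C_0]=0 .
\]
Summing over $\bS={\bf e}_1,{\bf e}_2,{\bf e}_3$ and using the Jacobi identity,
we get $[P_0,C_0]=0$.\epf

The scalar and vector NLSE and Zakharov equations have the spectral problem
$i\lambda\,{\rm diag}(1,-1,\dots,-1)+U$. Any $L(\bS;\lambda)$ that is brought to
this form by a gauge transformation independent of $\lambda$ satisfies the
hypothesis of the next theorem.

\stat{Theorem 2}{Let $J$ be biaxial and $n\ge2$. Consider a spin Lax pair for
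(\ref{LL}) or (\ref{MI}) with $L=\lambda\Pi(\bS)+L''(\bS)$. Suppose that
$\Pi(\bS)$ is conjugate to a fixed diagonal matrix with two eigenvalues, of
multiplicities $1$ and $n-1$. Then $L=P_0(\lambda)+P(\bS)$, where $P_0$ is
independent of $\bS$, $P$ is independent of $\lambda$, and the two terms
commute. In particular, a gauge transformation independent of $\lambda$ removes
the spin from the spectral problem.}

The obstruction is the genus of the spectral curve, an invariant familiar from
the classification of zero-curvature representations (Igonin and Manno 2017).

\medskip
\pf Rescaling $\lambda$ and adding a scalar to $L$, we may assume that
$\Pi(\bS)$ is an idempotent of rank one. Apply the Lemma for each $\lambda$ and
separate the parts even and odd in $\bS$:
\[
P_0=\lambda P_0'+P_0'',\qquad P_a=\lambda P_a'+P_a'' .
\]
If $P'=0$, then $L$ has the stated form, and the solution of $g_x=-gP(\bS)$ with
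$g|_{x=0}=1$ takes $L$ to $P_0$. Assume that $P'\ne0$.

Since $[P_0',P_a']=0$, the idempotents $\Pi(\pm\bS)=P_0'\pm P'(\bS)$ commute.
Commuting idempotents of rank one are equal or have product zero. These two
differ for some $\bS$, so their sum $E=2P_0'$ is an idempotent of rank two. They
then differ for every $\bS$, and $P'(\bS)^2=E/4$. Thus the $2P_a'$ are three
anticommuting involutions on the range of $E$.

For large $|\lambda|$, Gershgorin's theorem in a basis diagonalizing $E$ shows
that $P_0$ has two eigenvalues $\lambda/2+O(1)$ and that the others are bounded.
Let $E_\lambda$ be the spectral projector for the first two. It tends to $E$ and
commutes with the $P_a$. By continuity, the four matrices $E_\lambda$ and
$E_\lambda P_a/\lambda$ are linearly independent, so they span all operators on
the range of $E_\lambda$. Hence $P_0$ acts on this range as a scalar
$p(\lambda)=\lambda/2+O(1)$, which is holomorphic for large $|\lambda|$.

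Let $\mathcal C$ be the compact Riemann surface of the algebraic function $p$.
All branches of $p$ are eigenvalues of $P_0$. They are finite at finite
$\lambda$, and all except the one just found are bounded at infinity. So $p$ has
exactly one pole on $\mathcal C$, and it is simple. Therefore $\mathcal C$ has
genus zero. The entries of $E_\lambda={\rm Res}_{\zeta=p}(\zeta-P_0)^{-1}$ are
rational in $\lambda$ and $p$, so they are meromorphic on $\mathcal C$.

For biaxial $J$ the vectors $\bS\wedge J\bS$ span $\mathbb R^3$. By (\ref{WE}),
the $P_a$ are then traceless on the range of $E_\lambda$. On this range write
$P({\bf a})=-\frac i2(F{\bf a})\cdot\sigma$, where $F$ is an invertible
$3\times3$ matrix. Commutators become vector products, and $T$ corresponds to
$(\det F)(F^T)^{-1}$. Equation (\ref{WE}) becomes
\[
F(\bS\wedge J\bS)=(\det F)\,F\bS\wedge(F^T)^{-1}\bS=F(F^TF\bS\wedge\bS).
\]
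So every $\bS$ is an eigenvector of $F^TF+J$, and this matrix is a scalar $z$.
With $\eta=\det F$ we obtain
\begin{equation}\label{ell}
\eta^2=(z-J_1)(z-J_2)(z-J_3).
\end{equation}
Both functions
\[
z=J_1-2\tr(E_\lambda P_1^2),\qquad \eta=-2\tr(E_\lambda P_1[P_2,P_3])
\]
are meromorphic on $\mathcal C$, and $z\sim-\lambda^2$ is not constant. They
define a nonconstant map from a surface of genus zero to the elliptic curve
(\ref{ell}), which is impossible.\epf

Finally we return to the commutator in (\ref{MIc}). A general matrix $J$ has
been put into (\ref{MIa}) in two simpler ways. The M-III equation as written in
Myrzakulov (1994), with its parameters $b=c=0$, has ${\bf V}_x=J\bS_y$.
Myrzakulova et al (2022) list an equation with ${\bf V}=J\bS$.

\stat{Theorem 3}{Let $J$ be biaxial. In (\ref{MI}), replace $W$ and (\ref{MIc})
by either ${\bf V}_x=J\bS_y$ or ${\bf V}=J\bS$. Then, in every spin Lax pair for
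the resulting system, the matrices $L(\bS;\lambda)$ with a fixed $\lambda$
commute with each other.}

\pf Both systems reduce to (\ref{LL}), so the Lemma applies. Now take fields
independent of $y$, with $u=0$. In the first system take ${\bf V}$ to be a
nonzero constant. The equation becomes $\bS_t=\bS\wedge{\bf V}$, with arbitrary
dependence on $x$. In $L_t-M_x+[L,M]=0$ the term $L_t$ contains no derivatives
of $\bS$. Inspection of the highest derivative shows that $M$ is a constant
matrix on these fields. Thus $P(\bS\wedge{\bf V})=[M,P_0+P(\bS)]$.

If ${\bf V}=J\bS$, the even part says that $P(\bS\wedge J\bS)$ is constant. It
vanishes at $\bS={\bf e}_1$, so $P=0$.

If ${\bf V}$ is constant, the flow consists of rotations $R_t$, and the odd part
gives $P(R_t{\bf a})=e^{tM}P({\bf a})e^{-tM}$. The same then holds for $T$.
Comparing (\ref{WE}) at $\bS$ and at $R_t\bS$, we find
\[
P(\bS\wedge J'\bS)=0,\qquad J'=R_t^TJR_t-J .
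\]
Since $J$ is biaxial, we can choose $t$ with $J'\ne0$. This matrix is symmetric
and traceless, so at least two of its three eigenvalue differences are nonzero.
The vectors $\bS\wedge J'\bS$ therefore span at least a plane. Hence all $P_a$
are multiples of one matrix, and they commute with $P_0$.\epf

In conclusion, the M-I equation has an extension (\ref{MI}) with a Lax pair for
every single-site anisotropy, and this extension is gauge equivalent to the
reduction (\ref{red}) of the matrix Zakharov equation (\ref{ZE}). The biaxial LL
equation is likewise a reduction of the cubic matrix NLSE (\ref{NLS}), with the
inversion formula (\ref{inv}). Within the class of spin Lax pairs, no scalar or
vector equation can take the place of the matrix one. Lax operators depending on
derivatives of the spin are not covered by Theorems 2 and 3.

\bigskip
\noindent{\bf References}

{\small\parindent=0pt\parskip=2pt
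Bordag L A and Yanovski A B 1995 J. Phys. A {\bf 28} 4007

Ding Q and Zhu Z 2003 J. Phys. Soc. Japan {\bf 72} 49

Golubchik I Z and Sokolov V V 2002 Funct. Anal. Appl. {\bf 36} 172

Holod P I 1987 Theor. Math. Phys. {\bf 70} 11

Igonin S and Manno G 2017 arXiv:1703.07217

Lakshmanan M 1977 Phys. Lett. A {\bf 61} 53

Li S, Maruno K and Zhang D-J 2026 arXiv:2610.22753

Malgrange B 1956 Ann. Inst. Fourier {\bf 6} 271

Mikhailov A V 1981 Physica D {\bf 3} 73

Myrzakulov R 1994 Gauge equivalence between two-dimensional Heisenberg
ferromagnets with single-site anisotropy and Zakharov equations, Preprint
CNLP-1994-05, Alma-Ata (arXiv, May 1998)

Myrzakulov R, Vijayalakshmi S, Syzdykova R N and Lakshmanan M 1998
J. Math. Phys. {\bf 39} 2122

Myrzakulova Zh, Nugmanova G, Yesmakhanova K and Myrzakulov R 2022
arXiv:2202.00748

Nakamura K and Sasada T 1982 J. Phys. C {\bf 15} L915

Roelofs G H M and Martini R 1993 J. Math. Phys. {\bf 34} 2394

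Sklyanin E K 1979 Preprint LOMI E-3-79, Leningrad

Strachan I A B 1993 J. Math. Phys. {\bf 34} 243

Takasaki K 2004 Lett. Math. Phys. {\bf 67} 141 (arXiv:nlin/0312002)

Zakharov V E 1980 in {\it Solitons}, ed R K Bullough and P J Caudrey
(Berlin: Springer) p 243

Zakharov V E and Takhtajan L A 1979 Theor. Math. Phys. {\bf 38} 17
\par}

\end{document}
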